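\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{dangerousbend}{Dangerous Bend}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\EB}{E^{\mathrm{Beil}}}
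\newcommand{\EY}{E^{\mathrm{Yek}}}
\newcommand{\ET}{E^{\mathrm{Tate}}}
\newcommand{\Etop}{E^{\mathrm{top}}}

\begin{document}
\title[Beilinson--Tate operators on Noetherian schemes]{Beilinson--Tate
operators\\ on arbitrary Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ad\`eles along a saturated flag carry an algebra of Beilinson--Tate
operators, defined in terms of the local rings of the scheme. Yekutieli
conjectured that this algebra can be read off from the ad\`eles and their
topology. Braunling, Groechenig and Wolfson proved this for reduced schemes of
finite type over a perfect field. We prove it for every Noetherian scheme, by
describing the operators and their ideals through convergent sequences.
Conversely, we show that the operator algebra determines the topology. We also
find exactly when the topology can be forgotten, and exactly when the algebra
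is cubical.
\end{abstract}
\maketitle

Let $X$ be a Noetherian scheme over a commutative ring $k$, where $k=\Z$ is
allowed, and let
\[
\triangle=(\eta_0>\cdots>\eta_n)
\]
be a saturated flag, i.e.\ each $\eta_i$ is an immediate specialization of
$\eta_{i-1}$. In this introduction $\eta_0$ is a generic point of $X$. The
ad\`eles $B:=A(\triangle,\cO_X)$ of \cite{Bei} then form an Artinian ring whose
residue fields are $n$-local fields. They also carry a topology, which the ring
does not determine in general \cite{Yek92}. There are three constructions of an
algebra of $k$-linear operators, each with two-sided ideals $I_i^{\pm}$ for
$1\le i\le n$:
\begin{enumerate}
\item \textit{(Global)} Beilinson's $\EB$ is built from lattices over the local
rings $\cO_{\eta_i}$ \cite{Bei}.
\item \textit{(Local)} Yekutieli's $\EY$ is attached to a topological $n$-local
field (TLF) over a perfect field, and is built from continuous coefficient
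fields \cite{Yek15}.
\item \textit{(Categorical)} $\ET$ consists of the endomorphisms of $B$ as an
$n$-Tate object \cite{BGWop}.
\end{enumerate}

\begin{conjecture}[{Yekutieli, \cite[Conjecture 0.12]{Yek15}}]
If $X$ is integral and of finite type over a perfect field and $\eta_n$ is
closed, then the global and the local operators agree on each field factor of
$B$.\footnote{Yekutieli attaches to a product of TLFs the product of the
algebras of its factors. This corresponds to the block diagonal part of $\EB$.
We follow the factorwise reading of \cite{BGW}.}
\end{conjecture}

Braunling, Groechenig and Wolfson \cite[Theorem 0.1]{BGW} identified all three
algebras for reduced schemes of finite type over a perfect field. Their method
is to find coordinates which turn each field factor into a field of Laurent
series. Beyond this setting even the definition of $\EY$ is unavailable.
Coefficient fields over $k$ can fail to exist if $k$ is imperfect, they do not
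exist in mixed characteristic, and $B$ can have nilpotents if $X$ is not reduced
or not excellent.

We therefore begin with a definition which needs neither lattices nor
coefficient fields. Write $K=K_0,K_1,\ldots,K_n$ for the successive residue
fields of an $n$-local field $K$. An element $u\in K^{\times}$ has \emph{level}
$1$ if its valuation is positive. It has \emph{level} $i\ge2$ if its valuation
is zero and its residue in $K_1$ has level $i-1$. An element of $B$ has level
$i$ if it does so in every residue field. Such elements exist and are units. The
notation $a\to\infty$ will always refer to a sequence $(a_j)$ of non-negative
integers tending to infinity.

\begin{definition}\label{def_top}
Let $B$ be an Artinian $k$-algebra whose residue fields are $n$-local, and $M$ a
$B$-module with a group topology. For $1\le i\le n$, a sequence $(x_j)$ in $M$ is
\begin{enumerate}
\item \emph{$i$-bounded} if $u^{a_j}x_j\to0$ for every $u\in B$ of level $i$ and
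every $a\to\infty$;
\item \emph{$i$-null} if for every $u\in B$ of level $i$ there is some
$a\to\infty$ with $u^{-a_j}x_j\to0$.
\end{enumerate}
Every sequence is $0$-bounded, and a sequence is $0$-null if it is eventually
zero.

For two such modules $M,N$, possibly over different rings, $\Etop(M,N)$ consists
of the $k$-linear maps which preserve $i$-bounded sequences and $i$-null
sequences for all $i$. Such a map lies in $I_i^+$ if it sends $(i-1)$-bounded
sequences to $i$-bounded ones. It lies in $I_i^-$ if it sends $i$-null sequences
to $(i-1)$-null ones.
\end{definition}

\begin{theorem}\label{intro_main}
For every Noetherian $k$-scheme $X$ and every saturated flag,
\[
\EB=\ET=\Etop
\]
as sub-algebras of $\End_k(B)$, and their ideals $I_i^{\pm}$ coincide. For every
TLF we have $\Etop=\EY$, again with the same ideals.
\end{theorem}

Thus the comparison needs no base field, and no reducedness, excellence or
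finite type hypothesis. The point $\eta_n$ need not be closed. The full
statement, Theorem \ref{thm_comparison}, allows coefficients and an arbitrary
$\eta_0$. Even for varieties over a perfect field it adds to \cite{BGW}: it
replaces the recursive definitions by a closed description, which also covers
the operators between different field factors.

\begin{dangerousbend}
Continuity alone does not characterize these operators, as Osipov
\cite[\S2.3]{Osi} and Yekutieli \cite[Example 4.12]{Yek15} observed. On
$k((s))((t))$, where $t$ has level $1$ and $s$ has level $2$, the map
$\sum c_{ij}s^it^j\mapsto\sum c_{i0}t^i$ is continuous. It sends the $1$-bounded
sequence $(s^{-j})$ to $(t^{-j})$, which is not $1$-bounded.
\end{dangerousbend}

The next result shows that the topology is exactly the datum on which the
operators depend, and decides when this datum is redundant. We call a field $F$
\emph{$p$-finite} if it has characteristic $p>0$ and $[F:F^p]<\infty$.

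\begin{theorem}\label{intro_sharp}
Take $k=\Z$. Let $B,B'$ be local factors of the ad\`eles of two saturated flags
of the same length $n\ge1$, in any two Noetherian schemes. Let $K$ be the
residue field of $B$.
\begin{enumerate}
\item For a ring isomorphism $B\to B'$ the following are equivalent: it is a
homeomorphism; it is an isomorphism of $n$-Tate objects; it carries the operator
algebra of $B$ onto that of $B'$.
\item All ring automorphisms of $B$ have these properties if and only if
\begin{equation}\tag{$*$}\label{star}
K\text{ is $p$-finite,}\quad\text{or}\quad B=K\text{ and }K_1\text{ is
$p$-finite,}\quad\text{or}\quad B=K\text{ and }n=1.
\end{equation}
In that case every ring isomorphism $B\to B'$ has them.
\end{enumerate}
\end{theorem}

See Theorems \ref{thm_rigid} and \ref{thm_auto}. Over a field the algebra $E$ of
Theorem \ref{intro_main} is \emph{cubical}, i.e.\ $I_i^++I_i^-=E$ for all $i$.
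It is known that this can fail over $\Z$ \cite{BGWop}. We determine precisely
where it fails; see Theorem \ref{thm_cubical}.

\begin{theorem}\label{intro_cubical}
Take $k=\Z$. If $\kappa(\eta_{i-1})$ and $\kappa(\eta_i)$ have the same
characteristic, then $I_i^++I_i^-=E$. Otherwise $I_i^+=I_i^-=0$.
\end{theorem}

The proof of Theorem \ref{intro_main} has two halves. In \S\ref{sect_tate} we
attach $2n$ spaces of sequences to a countable $n$-Tate object, and show that
the morphisms are the linear maps preserving them. In \S\ref{sect_towers} we
recover these spaces from the topology and the multiplication, for a class of
rings which contains both the ad\`eles and the TLFs.

Several ideas come from earlier work. The equality $\EB=\ET$ for schemes of
finite type over a field is \cite[Theorem 5]{BGWop}, and the ad\`eles of
Noetherian schemes were exhibited as Tate objects in \cite{BGWtate}. The
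faithfulness of passing from ind-pro objects to their points goes back to Kato
\cite[\S1.2]{Kat}. Fesenko \cite{Fes} stressed the role of sequences in higher
local fields, and C\'amara \cite{Cam} studied their bounded subsets. That
automorphisms of the ind-pro structure of Laurent series are continuous is due
to Osipov \cite{Osi}, and Gorchinskiy and Osipov \cite{GO} described the
continuous homomorphisms between algebras of iterated Laurent series. In Theorem
\ref{intro_sharp}(2), the sufficiency of \eqref{star} rests on Kato's use of the
Frobenius \cite[\S1.1]{Kat}. For fields with finite last residue field the
canonicity of the structure is known, see \cite{Kat}, \cite{MZ} and also
\cite{Yek92}. The necessity extends Yekutieli's example
\cite[Example 2.1.22]{Yek92} and its variant \cite[Theorem 0.3]{BGW}, both in
characteristic zero. We do not address the comparison of residues in
\cite[Conjecture 0.9]{Yek15}.

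\section{Sequences in Tate objects}\label{sect_tate}

\subsection{Tate categories and lattices}

Let $\cT_0$ be the category of $k$-modules (in a fixed universe). For $n\ge1$
let $\cT_n$ be the idempotent completion of the category
$\mathsf{Tate}^{el}_{\aleph_0}(\cT_{n-1})$ of countable elementary Tate objects.
If $k$ is a field, this section applies unchanged with finite-dimensional vector
spaces as $\cT_0$. We use the following facts from \cite[\S\S3--6]{BGWtate}.
\begin{enumerate}
\item[(T1)] An elementary object $V$ is the ind-pro object
$\colim_L\lim_{L'}L/L'$, where $L'\subseteq L$ run through its lattices and
$L/L'\in\cT_{n-1}$. Morphisms are those of ind-pro objects. Any two lattices
have a common sub-lattice and a common over-lattice.
\item[(T2)] The short exact sequences of admissible Ind-objects, or of
admissible Pro-objects, are up to isomorphism the levelwise exact sequences of
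admissible diagrams.
\end{enumerate}
A family of lattices in $V$ is \emph{sandwiching} if every lattice contains a
member and is contained in a member. Any such family can be used in (T1). By
countability there is an increasing sandwiching chain $(V_r)_{r\in\Z}$.

An exact functor $F$ from $\cT_{n-1}$ to $k$-modules extends to $\cT_n$ by
\[
F^{\sharp}(V):=\colim_L\lim_{L'}F(L/L')
\]
and by passing to direct summands. The functor $F^{\sharp}$ is exact by (T2),
since the limits are countable and have surjective transition maps. Iterating
this, starting from the identity, gives an exact functor $V\mapsto|V|$, the
\emph{underlying module}. We omit the bars when speaking of elements and of
linear maps.

Let $V,W$ be elementary and $f:V\to W$ a $k$-linear map. A \emph{refinement} of
a pair of lattices $L_1\subseteq V$, $L_2\subseteq W$ consists of lattices
\[
L_1'\subseteq L_1,\qquad L_2\subseteq L_2'\qquad\text{with}\qquad
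f(L_1')\subseteq L_2,\qquad f(L_1)\subseteq L_2'.
\]
It induces a linear map $\bar f:L_1/L_1'\to L_2'/L_2$. The definitions of
Beilinson and Yekutieli are both instances of the following recursion, compare
\cite[\S2]{BGW}.

\begin{definition}\label{def_recursion}
A \emph{system of lattices} on an elementary $V\in\cT_n$ is a sandwiching family,
together with a system of lattices on each quotient of two nested members. For
$n=0$ it is no datum. Given systems on $V$ and $W$, define
$E(V,W)\subseteq\Hom_k(V,W)$ and $I_i^{\pm}\subseteq E(V,W)$ as follows, using
only lattices from these systems.
\begin{enumerate}
\item For $n=0$, all linear maps lie in $E$. For $n\ge1$, we have $f\in E$ if
every pair $(L_1,L_2)$ has a refinement and $\bar f\in E$ for all refinements.
\item $f\in I_1^+$ if its image lies in a lattice, and $f\in I_1^-$ if it kills
a lattice.
\item For $i\ge2$, $f\in I_i^{\pm}$ if $\bar f\in I_{i-1}^{\pm}$ for all
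refinements.
\end{enumerate}
\end{definition}

The ideals in $\ET(V,W):=\Hom_{\cT_n}(V,W)$ are defined by (2) and (3) with all
Tate lattices \cite{BGWop}. Here a morphism between direct summands of
elementary objects is first extended by zero.

\subsection{The sequence spaces}

Let $\cB_0(V)=|V|^{\N}$ be the module of all sequences, and $\cN_0(V)$ that of
the eventually vanishing ones. These are exact functors on each $\cT_n$. The
letter $\cS$ will stand for either $\cB$ or $\cN$. For $1\le i\le n$ define an
exact functor on $\cT_n$ by
\[
\cS_i:=(\cS_{i-1})^{\sharp}.
\]
By induction, $\cS_i(V)\subseteq\colim_L|L|^{\N}\subseteq|V|^{\N}$. For example,
$\cB_1$ consists of the sequences which lie in some lattice, and $\cN_1$ of
those which eventually lie in each lattice. Induction also gives
\begin{equation}\label{eq_chain}
\cN_0\subseteq\cN_1\subseteq\cdots\subseteq\cN_n\subseteq
\cB_n\subseteq\cdots\subseteq\cB_1\subseteq\cB_0,
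\end{equation}
and shows that $\cB_n$ contains the constant sequences.

\begin{lemma}\label{lem_lift}
Let $L$ be a lattice in $V$ and $i\ge1$.
\begin{enumerate}
\item A sequence in $L$ belongs to $\cS_i(V)$ if and only if its image belongs
to $\cS_{i-1}(L/L')$ for all lattices $L'\subseteq L$. It suffices to take $L'$
from a sandwiching family.
\item Every member of $\cS_{i-1}(L/L')$ is the image of a sequence in $L$ which
belongs to $\cS_i(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\cS_i$ and $\cB_0$ to $L\hookrightarrow V\twoheadrightarrow V/L$ gives
\[
\cS_i(V)\cap|L|^{\N}=\cS_i(L)=\lim_{L'}\cS_{i-1}(L/L').
\]
This is (1). The inverse system has surjective transition maps and a cofinal
sequence, which gives (2).
\end{proof}

\begin{lemma}\label{lem_step}
Let $V,W$ be elementary, let $f:V\to W$ be $k$-linear, and take all lattices
from two given sandwiching families.
\begin{enumerate}
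\item Every pair $(L_1,L_2)$ has a refinement if and only if $f$ preserves
$\cB_1$ and $\cN_1$.
\item The image of $f$ lies in a lattice if and only if $f\cB_0\subseteq\cB_1$.
The map $f$ kills a lattice if and only if $f\cN_1\subseteq\cN_0$.
\item Suppose the conditions of (1) hold and $i,l\ge1$. Then
$f\cS_i\subseteq\cS_l$ if and only if $\bar f\cS_{i-1}\subseteq\cS_{l-1}$ for
all refinements.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) the conditions on lattices clearly imply those on sequences. For
the converse, take sandwiching chains $(V_r)$ and $(W_r)$. If $f(L_1)$ lies in
no lattice, pick $x_j\in L_1$ with $f(x_j)\notin W_j$. Then $x\in\cB_1$ and
$fx\notin\cB_1$. If $f^{-1}(L_2)$ contains no lattice, pick $x_j\in V_{-j}$ with
$f(x_j)\notin L_2$. Then $x\in\cN_1$ and $fx\notin\cN_1$. This proves (1). The
same argument, with $V$ in place of $L_1$ and $0$ in place of $L_2$, proves (2).

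(3) Suppose $f\cS_i\subseteq\cS_l$. Lift a member of $\cS_{i-1}(L_1/L_1')$ to
$L_1$ by Lemma \ref{lem_lift}(2), apply $f$, and reduce modulo $L_2$. The result
lies in $\cS_{l-1}(L_2'/L_2)$. Conversely, let $x\in\cS_i(V)$. Choose $L_1$
containing $x$ and $L_2'$ containing $f(L_1)$. For each $L_2\subseteq L_2'$
there is an $L_1'$ completing a refinement, so $fx$ reduces to a member of
$\cS_{l-1}(L_2'/L_2)$. By Lemma \ref{lem_lift}(1), $fx\in\cS_l(W)$.
\end{proof}

\begin{theorem}\label{thm_tate}
Let $V,W\in\cT_n$.
\begin{enumerate}
\item The functor $|-|$ identifies $\ET(V,W)$ with the $k$-linear maps which
preserve $\cB_i$ and $\cN_i$ for all $i$.
\item A morphism $f$ lies in $I_i^+$ if and only if $f\cB_{i-1}\subseteq\cB_i$.
It lies in $I_i^-$ if and only if $f\cN_i\subseteq\cN_{i-1}$.
\item For any systems of lattices on $V$ and $W$ we have $E(V,W)=\ET(V,W)$, with
the same ideals.
\end{enumerate}
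\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. All our functors are
additive, so we may assume that $V$ and $W$ are elementary. For any sandwiching
families, (T1) gives
\[
\ET(V,W)=\lim_{L_1}\colim_{L_2'}\lim_{L_2}\colim_{L_1'}
\ET(L_1/L_1',L_2'/L_2).
\]
By induction the innermost term is a submodule of $\Hom_k(L_1,L_2'/L_2)$. Now
work outwards, using $|L_2'|=\lim|L_2'/L_2|$ and $|V|=\bigcup|L_1|$. We find
that $\ET(V,W)$ embeds into $\Hom_k(V,W)$. Its image contains every $f$ for
which all pairs have refinements and all $\bar f$ are morphisms.

Conversely, let $f$ be a morphism. The formula shows that all pairs have
refinements. If $f(|L|)\subseteq|\tilde L|$ for lattices $L,\tilde L$, then
$L\to W/\tilde L$ is zero, by the faithfulness just proved. So $f$ restricts to
a morphism $L\to\tilde L$, and hence all $\bar f$ are morphisms.

Thus $\ET$ obeys the recursion of Definition \ref{def_recursion}(1), and
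$E=\ET$ follows by induction. By Lemma \ref{lem_step}(1) and (3), the condition
in (1) obeys this recursion too. Finally, by Lemma \ref{lem_step}(2) and (3),
the conditions in (2) obey the recursion of Definition \ref{def_recursion}(2)
and (3), whichever sandwiching families are used. Taking all Tate lattices
proves (2), and taking the given systems proves the rest of (3).
\end{proof}

\section{Stand-alone Artinian rings}\label{sect_towers}

\subsection{Towers}

The following structure is shared by the ad\`eles and by Laurent series.

\begin{definition}\label{def_tower}
An \emph{$n$-tower} $A$ is a sequence of commutative $k$-algebras
\[
A_0\longleftarrow A_1\longleftarrow\cdots\longleftarrow A_n,
\]
each a finite product of complete Noetherian local rings, with the following
property. Let $J_i$ be the Jacobson radical of $A_i$, and $\bar A_i$ the image
of $A_i$ in $A_{i-1}/J_{i-1}$. For each $i\ge1$ there is an element
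$t_i\in J_i$, invertible in $A_{i-1}$, such that
\[
\bar A_i/t_i\bar A_i\text{ is Artinian}\qquad\text{and}\qquad
\bar A_i[t_i^{-1}]=A_{i-1}/J_{i-1}.
\]
A \emph{module} over the tower is an $A_0$-module of finite length. An
\emph{algebra} over the tower is a commutative $A_0$-algebra of finite length
over $A_0$.
\end{definition}

For $n\ge1$ we write $t=t_1$, and $A'$ for the $(n-1)$-tower
$A_1\leftarrow\cdots\leftarrow A_n$. A \emph{lattice} in a module $M$ is a
finitely generated $A_1$-submodule $L$ with $L[t^{-1}]=M$. Lattices exist, since
the composition factors of $M$ are quotients of $\bar A_1[t^{-1}]$. Every
lattice lies between $t^rL$ and $t^{-r}L$ for some $r$, and $L=\lim_sL/t^sL$.

The kernel of $A_1\to\bar A_1$ acts nilpotently on $M$. Hence a quotient of
nested lattices has finite length over $A_1$, i.e.\ it is a module over $A'$. It
also follows that the notion of a lattice does not depend on the choice of $t$.

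We now define an exact functor $T_A$ from modules to $\cT_n$ with $|T_AM|=M$.
For $n=0$ it is the forgetful functor. For $n\ge1$ put
\[
T_AM:=\colim_r\lim_sT_{A'}(t^{-r}L/t^sL),
\]
read as a formal ind-pro object. It is an elementary Tate object because
$T_{A'}$ is exact. It is independent of $L$ and functorial in $M$. Given an
exact sequence $0\to M'\to M\to M''\to0$, the lattices $L\cap M'$, $L$ and the
image of $L$ give a levelwise exact sequence of diagrams. So $T_A$ is exact.

We drop $T_A$ from the notation. The lattices of $M$, those of their quotients,
and so on, form a system of lattices. By induction, $\cS_i(M)$ is stable under
termwise multiplication by arbitrary sequences in $A_i$.

\subsection{The topology}\label{subsect_topology}

We give each module $M$ a topology with a basis of open subgroups. For $n=0$ it
is discrete. For $n\ge1$, a lattice $L=\lim L/L'$ gets the limit topology, and a
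subgroup of $M$ is open if it meets every lattice in an open subgroup.

Three properties follow at once by induction. The maps in $E(M,N)$ are
continuous, also for modules over different $n$-towers; this includes all
$A_0$-linear maps. Finite direct sums have the product topology. The open
$A_n$-submodules form a basis at $0$, since an open subgroup contains an open
$A_n$-submodule of each $t^{-r}L$, and hence their sum.

\begin{lemma}\label{lem_top}
Let $M$ be a module over an $n$-tower.
\begin{enumerate}
\item Surjective $A_0$-linear maps of modules are open, and injective ones are
topological embeddings.
\item $M$ is Hausdorff. Its lattices are closed and carry the subspace topology.
\item A sequence in $M$ tends to $0$ if and only if it belongs to $\cN_n(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Note that for a
topological embedding of groups with bases of open subgroups, every open
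subgroup of the source is the trace of an open subgroup of the target.

\textit{(Step 1: Lattices)} Let $L\to\tilde L$ be an $A_1$-linear map between
lattices in two modules. It is continuous. If it is surjective, it is open,
because the maps $L/t^sL\to\tilde L/t^s\tilde L$ are. It follows that
surjections of modules are open. If it is injective, it is an embedding. Indeed,
the lattices $L\cap t^s\tilde L$ are cofinal in $L$ by Artin--Rees, and the maps
$L/(L\cap t^s\tilde L)\to\tilde L/t^s\tilde L$ are embeddings.

\textit{(Step 2: Submodules)} Let $M'\subseteq M$ be a submodule and $U'$ an
open subgroup of $M'$. Put $L_r=t^{-r}L$ and $L_r'=L_r\cap M'$. For $r\ge0$ we
construct open subgroups $U_r\subseteq L_r$ with
\[
U_r\cap L_r'=U'\cap L_r'\qquad\text{and}\qquad U_{r+1}\cap L_r=U_r.
\]
Step 1 provides $U_0$. Given $U_r$, the group $H=U_r+(U'\cap L_{r+1}')$ is open
in the lattice $L_r+L_{r+1}'$, because the sum map from $L_r\oplus L_{r+1}'$ is
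open. It meets $L_r$ in $U_r$, and $L_{r+1}'$ in $U'\cap L_{r+1}'$. Take for
$U_{r+1}$ an open subgroup of $L_{r+1}$ with trace $H$. Then $\bigcup U_r$ is
open in $M$ and has trace $U'$. This proves (1).

\textit{(Step 3: Closedness)} By extending from $L_r$ to $L_{r+1}$ and so on,
every open subgroup of $L_r$ is the trace of an open subgroup of $M$. So
lattices carry the subspace topology. If $y\in L_r\setminus L$, then some open
subgroup of $L_r$ contains $L$ and misses $y$, since $L_r/L$ is Hausdorff.
Extending it shows that $L$ is closed. As $\bigcap t^sL=0$, we get (2).

\textit{(Step 4: Sequences)} We use the classical argument for strict inductive
limits \cite{DS}. A sequence which lies in no lattice has a subsequence $(y_r)$
with $y_r\notin L_r$. Choose open subgroups $H_r\supseteq L_r$ of $M$ with
$y_r\notin H_r$. Their intersection is open, because each lattice lies in all
but finitely many of them. It contains no $y_r$. So every sequence tending to
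$0$ lies in a lattice $L$. A sequence in $L$ tends to $0$ if and only if it does
so in every $L/L'$. Now (3) follows by induction and Lemma \ref{lem_lift}(1).
\end{proof}

\subsection{Recovering the sequence spaces}

\begin{lemma}\label{lem_fields}
Let $B$ be an algebra over an $n$-tower, $n\ge1$.
\begin{enumerate}
\item Each residue field $K$ of $B$ is $n$-local, and $K_i$ is finite over a
residue field of $A_i$. The ring of integers $\cO_K$ is the integral closure of
$A_1$ in $K$ and is finite over $A_1$.
\item An element of $B$ is integral over $A_1$ if and only if it maps to $\cO_K$
for each $K$.
\item If $D\subseteq B$ is a finite $A_1$-subalgebra, then every maximal ideal
of $D$ is the preimage of the maximal ideal of some $\cO_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image $R$ of $A_1$ in $K$ is a complete local domain. The element $t$ is
non-zero and lies in its maximal ideal, $R/tR$ is Artinian, and $K$ is finite
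over $R[t^{-1}]$. By Lemma \ref{lem_ca}(\ref{ca_normal}) the integral closure of
$R$ in $K$ is a complete discrete valuation ring, finite over $R$. Its residue
field is an algebra over $A'$, so (1) follows by induction. The map
$B\to\prod K$ has nilpotent kernel, which gives (2). The map $D\to\prod\cO_K$ is
finite with nilpotent kernel, so (3) follows by lying over.
\end{proof}

We write $u^ax$ for the sequence $(u^{a_j}x_j)$.

\begin{proposition}\label{prop_key}
Let $B$ be an algebra over an $n$-tower, $M$ a finite $B$-module, $u\in B$ an
element of level $i$, and $x$ a sequence in $M$.
\begin{enumerate}
\item[(a)] If $x\in\cB_i$, then $u^ax\in\cN_i$ for every $a\to\infty$.
\item[(b)] If $x\in\cN_i$, there is some $a\to\infty$ such that
$u^{-b}x\in\cN_i$ whenever $0\le b_j\le a_j$ for all $j$.
\item[(c)] If $x\notin\cB_i$, there is some $a\to\infty$ with $u^ax\notin\cB_i$.
\end{enumerate}
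\end{proposition}

\begin{proof}
We use induction on $i$, for all towers at once.

\textit{(Level $1$)} By Lemma \ref{lem_fields}, the subalgebra
$D=A_1[u]\subseteq B$ is finite over $A_1$, and $u$ lies in all its maximal
ideals. Since $D/tD$ is Artinian, $u^c\in tD$ for some $c\ge1$. Multiplying any
lattice by $D$ gives a $D$-stable lattice $L$. Then $(u^rL)_{r\in\Z}$ is a
sandwiching chain. Put
\[
w(y):=\sup\{r\mid y\in u^rL\}\in\Z\cup\{\infty\},
\]
so that $w(uy)=w(y)+1$. Now $x\in\cB_1$ means that $w(x_j)$ is bounded below,
and $x\in\cN_1$ means that $w(x_j)\to\infty$. This gives (a). For (b), let $a$
grow so slowly that $w(x_j)-a_j\to\infty$. For (c), let $a_j$ be the integer
part of $\frac12\max(0,-w(x_0),\ldots,-w(x_j))$. Then $w(x_j)+a_j$ is not
bounded below.

\textit{(Level $i\ge2$)} Now $D=A_1[u,u^{-1}]\subseteq B$ is finite over $A_1$.
Choose a $D$-stable lattice $L$, so that $uL=L$. If $x$ lies in no $t^{-r}L$,
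then neither does any $u^ax$, and we are done. Otherwise we may assume that $x$
lies in $L$.

For $s\ge1$, the quotient $L/t^sL$ is a finite module over $D/t^sD$, which is an
algebra over $A'$. By Lemma \ref{lem_fields}(3), each residue field of $D/t^sD$
has some $K_1$ as a finite extension. So $u$ has level $i-1$ in $D/t^sD$, by
Lemma \ref{lem_ca}(\ref{ca_schmidt}). Thus the induction hypothesis applies to
each $L/t^sL$, and (a) and (c) follow from Lemma \ref{lem_lift}(1).

For (b) we obtain one sequence $a^{(s)}\to\infty$ for each $s$. By a diagonal
argument there is an $a\to\infty$ such that, for each $s$, we have
$a_j\le a^{(s)}_j$ for all large $j$. This $a$ works, since changing finitely
many terms does not affect membership in $\cN_{i-1}$.
\end{proof}

\begin{theorem}\label{thm_tower}
Let $M$ be a finite module over an algebra $B$ over an $n$-tower. Then
$\cB_i(M)$ is the set of $i$-bounded sequences and $\cN_i(M)$ is the set of
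$i$-null sequences. In Definition \ref{def_top} it suffices to test a single
$u$ of each level.

If $N$ is a second such module, possibly for another $n$-tower, then
\[
E(M,N)=\ET(M,N)=\Etop(M,N),
\]
with the same ideals. Here $E$ may be formed with any systems of lattices.
\end{theorem}

\begin{proof}
Fix $u$ of level $i$. By Lemma \ref{lem_top}(3) and \eqref{eq_chain}, the
sequences in $\cN_i$ tend to $0$, and the sequences tending to $0$ lie in
$\cB_i$. So by (a) and (c), $x\in\cB_i$ if and only if $u^ax$ tends to $0$ for
all $a\to\infty$. If $x\in\cN_i$, then some $u^{-a}x$ tends to $0$ by (b).
Conversely, if $u^{-a}x$ tends to $0$, it lies in $\cB_i$, and
$x=u^a(u^{-a}x)\in\cN_i$ by (a). The rest is Theorem \ref{thm_tate}.
\end{proof}

\section{Ad\`eles of Noetherian schemes}\label{sect_adeles}

\subsection{The tower of a flag}

Let $X$ be a Noetherian $k$-scheme and $\triangle=(\eta_0>\cdots>\eta_n)$ any
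saturated flag. Put $\triangle'=(\eta_1>\cdots>\eta_n)$. We use the symbol
$\eta_i$ also for the corresponding prime ideals. Define
\[
A_n:=\widehat{\cO}_{\eta_n},\qquad
A_{i-1}:=\lim_s\,\bigl(A_i\otimes_{\cO_{\eta_i}}\cO_{\eta_{i-1}}\bigr)/\eta_{i-1}^s.
\]
Each $A_i$ is Noetherian and flat over $\cO_{\eta_i}$, since it arises by
localizations and completions. The completion of a finite module over a
Noetherian ring is a tensor product. So Beilinson's definition of the ad\`eles
unwinds, as in \cite[\S4.1]{BGW}, to
\[
A(\eta_i>\cdots>\eta_n,\mathcal F)=\mathcal F_{\eta_i}\otimes_{\cO_{\eta_i}}A_i
\]
for quasi-coherent $\mathcal F$. We write $M_\triangle=M\otimes A_0$ for an
$\cO_{\eta_0}$-module $M$, and $L_{\triangle'}=L\otimes A_1$ for an
$\cO_{\eta_1}$-module $L$.

\begin{proposition}\label{prop_adeles}
The rings $A_i$ form an $n$-tower, and $A_i$ is faithfully flat over
$\cO_{\eta_i}$. For $t_i$ one can take any element of
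$\eta_i\setminus\eta_{i-1}\subseteq\cO_{\eta_i}$.
\end{proposition}

\begin{proof}
We show by descending induction that $A_i/\eta_iA_i$ is a non-zero Artinian
ring. As $A_i$ is $\eta_i$-adically complete, it is then a finite product of
complete local rings with $J_i=\sqrt{\eta_iA_i}$, and it is faithfully flat.

The case $i=n$ is clear. Since the flag is saturated, $\cO_{\eta_i}/\eta_{i-1}$
is a local domain of dimension one. It becomes Artinian modulo $t_i$, and it
becomes $\kappa(\eta_{i-1})$ after inverting $t_i$. Put $R=A_i/\eta_{i-1}A_i$.
Then $R\neq0$, the element $t_i$ lies in its Jacobson radical and is a
non-zero-divisor by flatness, and $R/t_iR$ is Artinian. Hence
\[
A_{i-1}/\eta_{i-1}A_{i-1}=R[t_i^{-1}]
\]
is non-zero and Artinian. The ring $\bar A_i$ is a quotient of $R$, so the
conditions of Definition \ref{def_tower} follow as well.
\end{proof}

Thus, if $M$ has finite length over $\cO_{\eta_0}$, then $M_\triangle$ is a
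finite module over the algebra $A_0/\eta_0^sA_0$ for large $s$. It is therefore
an $n$-Tate object and has a topology.

\begin{remark}\label{rem_sametop}
This is the topology of \cite[\S3.2]{Yek92}, see also \cite[\S4]{BGW}. There
$A_n$ has its adic topology, and $A_{i-1}$ is the limit of the rings
$A_{i-1}/\eta_{i-1}^s$ with their fine $A_i$-module topologies. Suppose by
induction that the two topologies agree on each $A_1/\eta_1^s$. For a lattice
$L$, the $\eta_1^sL$ are cofinal among its sub-lattices. So any linear
surjection $A_1^r\to L$ is continuous and open by Lemma \ref{lem_top}(1), i.e.\
$L$ has the fine topology. Fine topologies commute with colimits, so
$M_\triangle$ has the fine $A_1$-module topology too.
\end{remark}

\subsection{The comparison}

A \emph{Beilinson lattice} in $M$ is a finitely generated
$\cO_{\eta_1}$-submodule $L$ which generates $M$ over $\cO_{\eta_0}$.
Beilinson's $\EB(M,N)\subseteq\Hom_k(M_\triangle,N_\triangle)$ and its ideals
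are defined by the recursion of Definition \ref{def_recursion}, applied to the
submodules $L_{\triangle'}$ and the quotients $(L/L')_{\triangle'}$. In
\cite[\S2]{BGW} it is denoted by $\Hom_\triangle(M,N)$.

\begin{theorem}\label{thm_comparison}
\mbox{}
\begin{enumerate}
\item Let $X$ be a Noetherian scheme over a commutative ring $k$, let
$\triangle$ be a saturated flag, and let $M,N$ be $\cO_{\eta_0}$-modules of
finite length. Then
\[
\EB(M,N)=\ET(M_\triangle,N_\triangle)=\Etop(M_\triangle,N_\triangle)
\]
inside $\Hom_k(M_\triangle,N_\triangle)$.
\item If $K$ is a TLF over a perfect field $k$, then $\EY(K)=\Etop(K,K)$.
\item Let $X$ be of finite type over a perfect field $k$ and $\eta_n$ closed. If
the idempotent $e$ cuts out the field factor $K$ of $\kappa(\eta_0)_\triangle$,
then $e\,\EB(\kappa(\eta_0),\kappa(\eta_0))\,e=\EY(K)$.
\end{enumerate}
All these equalities respect the ideals $I_i^{\pm}$.
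\end{theorem}

If $\eta_0$ is generic, (1) applies to the stalks of all coherent sheaves. In
particular we obtain Theorem \ref{intro_main}. Part (3) is the theorem of
\cite{BGW}.

\begin{proof}
(1) Assume $n\ge1$ and $\eta_0^sM=0$. We have
$(\cO_{\eta_1}/\eta_0^s)[t^{-1}]=\cO_{\eta_0}/\eta_0^s$. So a Beilinson lattice
$L$ satisfies $L[t^{-1}]=M$, and $M_\triangle=M\otimes_{\cO_{\eta_1}}A_1$. By
faithful flatness, $L_{\triangle'}$ is a lattice in $M_\triangle$, the map
$L\mapsto L_{\triangle'}$ preserves and reflects inclusions, and
$L_{\triangle'}/L'_{\triangle'}=(L/L')_{\triangle'}$. These lattices form a
sandwiching family, because all $t^rL$ are Beilinson lattices. Since $L/L'$ has
finite length over $\cO_{\eta_1}$, we can continue along the flag.

Hence the Beilinson lattices give a system of lattices on $M_\triangle$. In
particular our Tate object is the usual one, which is the ind-pro limit over
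these lattices. Now apply Theorem \ref{thm_tower}.

(2) By the definition of a TLF, $K$ is isomorphic to
$k'((t_n))\cdots((t_1))$, with $k'/k$ finite, by a $k$-algebra isomorphism which
is a homeomorphism. Put $A_0=K$ and $A_i=K_i[[t_i]]$, with the maps
$A_i\subseteq K_{i-1}\subseteq A_{i-1}$. This is a tower. By induction, its
topology on $K=K_1((t_1))$ is that of
$\prod_{r\ge0}K_1t_1^r\oplus\bigoplus_{r<0}K_1t_1^r$. This is the TLF topology,
see \cite[Definition 1.17]{Yek15} and the formula following it.

The lattices of this tower are, at every step, those which Yekutieli uses for
the standard system of liftings. By \cite[Theorem 0.1]{Yek15}, $\EY(K)$ and its
ideals do not depend on the system of liftings. So Theorem \ref{thm_tower} gives
the claim.

(3) The factor $K$ is a TLF for the topology of Remark \ref{rem_sametop}
\cite[\S3.3]{Yek92}. Now combine (1) and (2).
\end{proof}

\section{Structure theorems}\label{sect_structure}

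In this section $k=\Z$, and $E(B)$ is the algebra $E(B,B)$ of Theorem
\ref{thm_tower}. We call a tower \emph{local} if all $A_i$ are local. A map from
$A_i$ to a local ring passes through a unique local factor of $A_i$, so each
local factor of $A_0$ determines a local tower. Every module is a direct sum of
modules over these local towers, and passing to them does not change the
lattices. We may therefore assume that all towers are local.

\subsection{The operators determine the topology}

Let $B$ be a local algebra over an $n$-tower, with residue field $K$. Define a
subring $\Lambda\subseteq B$ by
\[
\Lambda:=\begin{cases}
\Q&\text{if }\chr K_n=0,\\
\Z/p^e\text{, the prime ring of }B,&\text{if }\chr K=p>0,\\
\Q_p&\text{if }\chr K=0\text{ and }\chr K_n=p>0.
\end{cases}
\]
In the last case the embedding comes from $\Z_p\to A_n\to B$, and we use the
$p$-adic norm. In the other cases all non-zero elements get norm $1$.

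\begin{lemma}\label{lem_functionals}
\mbox{}
\begin{enumerate}
\item The topology of $B$ induces the norm topology on $\Lambda$.
\item Every continuous $\Lambda$-linear map $\lambda:B\to\Lambda\subseteq B$
lies in $E(B)$.
\item If a sequence $x$ does not tend to $0$, there is such a $\lambda$ for
which $\lambda x$ does not tend to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $B$ is Hausdorff and has a basis of open $A_n$-submodules. This settles the
first two cases. In the third, $p$ has level $m$, where $m$ is the first index
with $\chr K_m=p$. So $p^rb\to0$ for all $b\in B$, by Proposition
\ref{prop_key}(a). Hence the open $A_n$-submodules meet $\Q_p$ in non-zero
$\Z_p$-submodules, whose intersection is zero.

(2) We check that $\lambda$ preserves each $\cS_i$. Recall that $\cS_i$ is
stable under multiplication by sequences in $A_i$. In the first two cases
$\Lambda$ comes from $A_n$. Hence $\lambda\cB_i\subseteq\Lambda^{\N}\subseteq\cB_n$,
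and $\lambda\cN_i\subseteq\cN_0$ by continuity.

Let $\Lambda=\Q_p$. If $i<m$, then $\Q_p$ maps to $A_i$. So
$\Lambda^{\N}\subseteq\cB_i$. Moreover $\lambda\cN_i$ is a $\Lambda^{\N}$-module
of sequences tending to $0$, and therefore lies in $\cN_0$. Now let $i\ge m$.
Bounded sequences in $\Q_p$ lie in $\cB_n$, since $\Z_p$ maps to $A_n$. By
Proposition \ref{prop_key}(a), those tending to $0$ then lie in $\cN_m$. This
gives $\lambda\cN_i\subseteq\cN_m\subseteq\cN_i$. If $x\in\cB_i\subseteq\cB_m$,
then $p^a\lambda x$ tends to $0$ for all $a\to\infty$. So $\lambda x$ is bounded
in $\Q_p$ and lies in $\cB_n\subseteq\cB_i$.

(3) This is a gliding hump argument. Passing to a subsequence, we find an open
$A_n$-submodule $U$ containing no $x_j$. Let $c_0(\Gamma,\Lambda)$ be the module
of families in $\Lambda$, indexed by a set $\Gamma$, which tend to zero; we give
it the supremum norm. There is a continuous linear map
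$B\to c_0(\Gamma,\Lambda)$ under which every $x_j$ has norm at least $1$. In the
first two cases, embed $B/U$ into a free $\Lambda$-module. In the third,
$B=U[1/p]$, and lifting a basis of $U/pU$ identifies $\lim_rU/p^rU$ with
$c_0(\Gamma,\Z_p)$. The resulting map $B\to c_0(\Gamma,\Q_p)$ pulls the unit ball
back to $U$.

If some coordinate of $x$ does not tend to $0$, we are done. Otherwise let
$\Gamma_j$ be the set of indices at which $x_j$ has a coordinate of norm at
least $1$. These sets are finite and non-empty, and each index lies in only
finitely many of them. Along a subsequence they are disjoint. Pick one index in
each of these disjoint sets, and let $\lambda$ be the sum of the chosen
coordinates. Then $\lambda(x_j)$ has norm at least $1$ along the subsequence.
\end{proof}

\begin{theorem}\label{thm_rigid}
Let $B,B'$ be local algebras over two $n$-towers and $\varphi:B\to B'$ a ring
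isomorphism. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is a homeomorphism;
\item $\varphi$ is an isomorphism of $n$-Tate objects;
\item $\varphi E(B)\varphi^{-1}=E(B')$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem_ca}(\ref{ca_schmidt}), $\varphi$ preserves levels. So by
Theorem \ref{thm_tower}, (2) holds as soon as $\varphi$ and $\varphi^{-1}$
preserve sequences tending to $0$. In particular (1) implies (2). Morphisms of
Tate objects are continuous, so (2) implies (1). It clearly implies (3).

Assume (3), and identify the two rings by $\varphi$. We claim that the subrings
$\Lambda$ and $\Lambda'$ agree. Only the case of $\Q_p$ needs an argument. Lemma
\ref{lem_functionals} gives some $\lambda:B\to\Lambda$ in $E(B)$ with
$\lambda(1)\neq0$. It lies in $E(B')$, so it is continuous for the topology of
$B'$. As $\Q$ is dense in $\Lambda'$, we get $\lambda(z)=z\lambda(1)$ for
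$z\in\Lambda'$. Hence $\Lambda'\subseteq\Lambda$, and equality follows by
symmetry. The norms agree, since the complete discrete valuation is unique.

Now let $x$ tend to $0$ in $B'$. Each continuous linear $\lambda:B\to\Lambda$
lies in $E(B')$, so $\lambda x$ tends to $0$ in $\Lambda'=\Lambda$. By Lemma
\ref{lem_functionals}(3), $x$ tends to $0$ in $B$. By symmetry, (2) follows.
\end{proof}

\begin{remark}
In the situation of Theorem \ref{thm_comparison}(3), it follows that
\emph{every} isomorphism of TLFs from a field factor to a field of Laurent
series is an isomorphism of $n$-Tate objects. The existence of one such
isomorphism is part of \cite[Theorem 0.2]{BGW}.
\end{remark}

\subsection{Forgetting the topology}

\begin{theorem}\label{thm_auto}
Let $B$ be a local algebra over an $n$-tower, $n\ge1$, with residue field $K$.
The following are equivalent:
\begin{enumerate}
\item every ring isomorphism from $B$ to an algebra over an $n$-tower is a
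homeomorphism;
\item every ring automorphism of $B$ is continuous;
\item $B$ satisfies condition \eqref{star} of Theorem \ref{intro_sharp}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Steps 1 and 2 show that (3) implies (1), and Steps 3 to
5 that (2) implies (3). Note that if $K\cong K_1((\pi))$ is $p$-finite, then so
is $K_1$.

\textit{(Step 1: A common order)} Suppose $B$ satisfies \eqref{star} and is an
algebra over two towers $A$ and $\tilde A$. An \emph{order} for $A$ is an
$A_1$-subalgebra of $B$ which is a lattice and maps onto $\cO_K$. Orders exist:
adjoin to $A_1$ lifts of finitely many module generators of $\cO_K$, and
generators of $t^cL$ for a lattice $L$ and large $c$. These elements are
integral by Lemma \ref{lem_fields}(2).

We claim that some ring $D$ is an order for both towers. If $B=K$, take
$D=\cO_K$. Otherwise $K$ is $p$-finite. Let $O$ and $\tilde O$ be orders for $A$
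and $\tilde A$. The maximal ideal $\mathfrak m$ of $B$ is nilpotent and contains
$p$. So there is a power $q$ of $p$ such that $y\equiv z\pmod{\mathfrak m}$
implies $y^q=z^q$. Hence the image of $R=O\cap\tilde O$ in $\cO_K$ contains the
subring $\cO_K^q$ of $q$-th powers, over which $\cO_K\cong K_1[[\pi]]$ is
finite. The powers of the nilradical filter $O$ by finite $\cO_K$-modules. So
$O$ is finite over $R$, and likewise $\tilde O$. Therefore the compositum
$D=O\tilde O$ is finite over both $O$ and $\tilde O$, as required.

\textit{(Step 2: Induction)} We show by induction on $n$ that both towers give
the same spaces $\cS_i(M)$ for every finite $B$-module $M$. A finitely generated
$D$-submodule $L$ with $BL=M$ is a lattice for both towers. The element $t$ has
level $1$, so the chain $(t^rL)$ is sandwiching for both, as in the proof of
Proposition \ref{prop_key}. Its quotients are finite modules over the rings
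$D/t^sD$. These are local algebras over both $A'$ and $\tilde A'$, with residue
field $K_1$. For $n=1$ there is nothing left to prove. For $n\ge2$ the field
$K_1$ is $p$-finite, so these algebras satisfy \eqref{star} and the induction
hypothesis applies. By Theorem \ref{thm_tate}, the identity of $B$ is an
isomorphism between the two Tate objects. This proves (1).

\textit{(Step 3: A sequence with independent differentials)} Suppose
\eqref{star} fails. Put $F=K$ if $B$ is not a field, and $F=K_1$ if it is. Then
$F$ is a complete discrete valuation field which is not $p$-finite. So
$\Omega^1_{F/\Z}$ has infinite dimension; in characteristic zero this holds
because $F$ is uncountable. Let $\varpi$ be a uniformizer of $F$. Choose
$z_j\in\cO_F$ whose differentials are linearly independent modulo $F\,d\varpi$,
and put $x_j=\varpi^jz_j$. Then the $dx_j$ are linearly independent and
$x_j\to0$. We can lift $(x_j)$ to a sequence $(y_j)$ tending to $0$ in $B$, or in
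$\cO_K$ if $B$ is a field. This follows from the exactness of $\cN_n$, or from
Lemma \ref{lem_lift}(2), respectively. It suffices to find an automorphism
$\varphi$ and an element $\varepsilon\neq0$ with $\varphi(y_j)=y_j+\varepsilon$
for all $j$.

\textit{(Step 4: $B$ is not a field)} Choose $0\neq\varepsilon\in\mathfrak m$
with $\mathfrak m\varepsilon=0$, and a derivation $\partial:K\to K$ with
$\partial x_j=1$ for all $j$. Take $\varphi(b)=b+\partial(\bar b)\varepsilon$.

\textit{(Step 5: $B$ is a field)} Let $\pi$ be a uniformizer of $K$ and
$\varepsilon=\pi^r$, with $r\ge1$ to be chosen. Let $C=F$ if $\chr K=\chr F$,
and otherwise let $C$ be a Cohen ring for $F$. Extend the $x_j$ to a
differential basis of $F$, and lift this basis to $C$. Write $c_j$ for the lift
of $x_j$. Lemma \ref{lem_ca}(\ref{ca_lifts}) gives maps
$\iota,\iota':C\to\cO_K$ with
\[
\iota(c_j)=y_j,\qquad\iota'(c_j)=y_j+\pi^r,
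\]
which agree on the other basis elements. Here $\iota$ is chosen independently of
$r$. By the uniqueness in that lemma, $\iota\equiv\iota'\pmod{\pi^r}$. We need
an automorphism $\varphi$ of $\cO_K$ with $\varphi\iota=\iota'$.

If $C=F$, it exists because $\cO_K=\iota(F)[[\pi]]=\iota'(F)[[\pi]]$. Otherwise
$\iota$ and $\pi$ identify $\cO_K$ with $C[Y]/(g)$, for an Eisenstein polynomial
$g$ of degree $v(p)$. Take $r>2v((\iota g)'(\pi))$. By Hensel's lemma
$\iota'g$ has a root $\pi'\in\cO_K$, which is again a uniformizer. Then $\iota'$
and $\pi'$ give a second identification of $\cO_K$ with $C[Y]/(g)$. Composing
the two identifications yields $\varphi$.
\end{proof}

\subsection{The cubical structure}

\begin{theorem}\label{thm_cubical}
Let $M$ be a module over a local $n$-tower, and let $p_i$ be the residue
characteristic of $A_i$.
\begin{enumerate}
\item If $p_{i-1}=p_i$, there is an idempotent $P\in I_i^+$ with $1-P\in I_i^-$.
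In particular $I_i^++I_i^-=E(M,M)$.
\item If $p_{i-1}\neq p_i$, then $I_i^+=I_i^-=0$.
\end{enumerate}
\end{theorem}

For the local towers of a flag we have $p_i=\chr\kappa(\eta_i)$. Part (1) passes
to direct sums, and the proof of (2) applies to maps between modules over two
such towers. So Theorem \ref{intro_cubical} follows.

\begin{proof}
If $p_{i-1}\neq p_i$, then $p_{i-1}=0$ and $p:=p_i>0$. In this case $p$ is a
non-zero non-unit of the one-dimensional local domain $\bar A_i$, and is
invertible in $A_{i-1}$. So we may take $t_i=p$, and we do so.

(2) Let $i=1$. The modules are $\Q$-vector spaces. Each lattice spans its module
over $\Q$ and is $p$-adically separated. So an additive map which kills a
lattice, or has its image in a lattice, is zero. If $i\ge2$ and
$f\in I_i^{\pm}$, then all $\bar f$ vanish by induction. Hence
$f(L_1)\subseteq\bigcap L_2=0$ for every $L_1$.

(1) \textit{(Step 1: A standard tower)} We adapt the usual construction of a
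standard subfield of a higher local field, cf.\ \cite{MZ}. By Lemma
\ref{lem_ca}(\ref{ca_cohen}) there is a local map $C_n\to A_n$, bijective on
residue fields, where $C_n$ is a field of characteristic zero or a Cohen ring.
Suppose we have a ring $C_j$ of this kind, $j\ge1$, with a local map
$C_j\to A_j$ which is finite on residue fields.
\begin{itemize}
\item If $p_{j-1}=p_j$, put $R_j=C_j[[T]]$ and map it to $A_j$ by
$T\mapsto t_j$. Let $C_{j-1}$ be $R_j[T^{-1}]$ if $p_j=0$, and the $p_j$-adic
completion of this ring otherwise.
\item If $p_{j-1}\neq p_j$, put $R_j=C_j$ and $C_{j-1}=C_j[1/p]$.
\end{itemize}
The map $R_j\to A_{j-1}$ extends to a local map $C_{j-1}\to A_{j-1}$, because
$A_{j-1}$ is complete and $t_j$ is invertible in it. As $\bar A_j/t_j\bar A_j$
is Artinian, $\bar A_j$ is finite over $R_j$ by Lemma
\ref{lem_ca}(\ref{ca_nakayama}). Inverting $t_j$ shows that
$C_{j-1}\to A_{j-1}$ is finite on residue fields, so the construction continues.

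With $R_0=C_0$ and the maps $R_j\to C_{j-1}\to R_{j-1}$ we obtain a tower $R$
mapping to $A$. At each step, a lattice for $A$ is filtered by finite
$\bar A_j$-modules, so it is also a lattice for $R$. By induction, $M$ defines
the same Tate object over both towers. As a $C_0$-module of finite length it is
a direct sum of cyclic modules. It therefore suffices to treat these.

\textit{(Step 2: Truncation)} The elements of $C_{i-1}$ are series in $T$ with
coefficients in $C_i$. Let $P$ delete the terms with negative exponent. For
$j=i-1,\ldots,1$, extend $P$ from $C_j$ to $C_{j-1}$: coefficientwise in the
first case above, and $\Q$-linearly in the second. Since $P$ is additive, it
acts on each quotient $Q$ of $C_j$ of finite length, for $j<i$. We view $Q$ as a
module over the tower $C_j\leftarrow R_{j+1}\leftarrow\cdots\leftarrow R_n$. We
claim that $P$ is an endomorphism of this Tate object, and that with $l=i-j$,
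\begin{equation}\label{eq_P}
P\cB_{l-1}(Q)\subseteq\cB_l(Q),\qquad(1-P)\cN_l(Q)\subseteq\cN_{l-1}(Q).
\end{equation}
Let $L$ be the image of $R_{j+1}$ in $Q$. The lattices $T^rL$, respectively
$p^rL$, form a $P$-stable sandwiching chain. Their quotients are finite direct
sums of cyclic $C_{j+1}$-modules. This is also a decomposition of Tate objects,
because $R_{j+2}$, if present, acts through $C_{j+1}$.

For $j=i-1$, the map $P$ acts on these quotients by coordinate projections, so
it is a morphism. Its image is $L$, and $1-P$ kills $L$. This gives
\eqref{eq_P}. For $j<i-1$ it acts diagonally by the map $P$ of the previous
stage. So the claim follows from the case $j+1$ and the definition
$\cS_l=(\cS_{l-1})^{\sharp}$. For $j=0$, Theorem \ref{thm_tate}(2) turns
\eqref{eq_P} into the assertion.
\end{proof}

\appendix

\section{Facts from commutative algebra}

A \emph{Cohen ring} is a complete discrete valuation ring whose maximal ideal is
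generated by a prime number. A \emph{differential basis} of a field $F$ is a
family $(x_\alpha)$ such that the $dx_\alpha$ form a basis of $\Omega^1_{F/\Z}$.

\begin{lemma}\label{lem_ca}
\mbox{}
\begin{enumerate}
\item\label{ca_schmidt} (F.\,K.~Schmidt, see \cite[\S1.1]{BGW}) For a given $n$,
a field has at most one structure of an $n$-local field. Consequently levels are
preserved by field isomorphisms, and are unchanged under finite extensions of
$n$-local fields.
\item\label{ca_normal} (\cite[Theorem 4.3.4]{HS}) The integral closure of a
complete Noetherian local domain $R$ in a finite extension of its field of
fractions is finite over $R$, and is again a complete local domain. If
$\dim R=1$, it is thus a complete discrete valuation ring.
\item\label{ca_nakayama} (\cite[Theorem 8.4]{Mat}) Let $R$ be complete with
respect to an ideal $I$, and $N$ an $I$-adically separated module. If $N/IN$ is
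finite over $R$, then so is $N$.
\item\label{ca_cohen} (Cohen, \cite[\S\S28--29]{Mat}) Every complete Noetherian
local ring receives a local map, bijective on residue fields, from a field of
characteristic zero or from a Cohen ring.
\item\label{ca_lifts} Let $O$ be a complete Noetherian local ring with residue
field $F$. Let $C$ be a Cohen ring for $F$, or let $C=F$ and assume that $O$
contains a field. Let $c_\alpha\in C$ and $y_\alpha\in O$ lift a differential
basis $(x_\alpha)$ of $F$. Then there is a unique local map $C\to O$ which
induces the identity on $F$ and sends each $c_\alpha$ to $y_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (\ref{ca_lifts}) needs a comment. The $x_\alpha$ are algebraically
independent over the prime field, and $F$ is formally \'etale over the subfield
they generate \cite[\S26]{Mat}. This settles the case $C=F$; see also the proof
of \cite[Theorem 1.1]{Yek15}. A Cohen ring $C$ is flat over the discrete
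valuation ring $\Z[c_\alpha]_{(p)}$, and modulo $p$ this is the field extension
just considered. So $C$ is $p$-adically formally smooth over that ring by
\cite[Theorem 28.10]{Mat}, which gives existence. Uniqueness holds because the
relative differentials vanish modulo $p$.
\end{proof}

\begin{thebibliography}{BGW16b}

\bibitem[Bei80]{Bei}
A.~A. Beilinson, \emph{Residues and ad\`eles}, Funktsional. Anal. i Prilozhen.
\textbf{14} (1980), no.~1, 44--45.

\bibitem[BGW15]{BGWop}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{Operator ideals in Tate
objects}, arXiv:1508.07880.

\bibitem[BGW16a]{BGW}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{Geometric and analytic
structures on the higher ad\`eles}, Res. Math. Sci. \textbf{3} (2016), Paper 22.
Numbering as in arXiv:1510.05597.

\bibitem[BGW16b]{BGWtate}
O.~Braunling, M.~Groechenig, and J.~Wolfson, \emph{Tate objects in exact
categories}, Mosc. Math. J. \textbf{16} (2016), no.~3, 433--504.

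\bibitem[C\'am14]{Cam}
A.~C\'amara, \emph{Locally convex structures on higher local fields}, J. Number
Theory \textbf{143} (2014), 185--213.

\bibitem[DS49]{DS}
J.~Dieudonn\'e and L.~Schwartz, \emph{La dualit\'e dans les espaces
$(\mathcal F)$ et $(\mathcal{LF})$}, Ann. Inst. Fourier \textbf{1} (1949),
61--101.

\bibitem[Fes01]{Fes}
I.~B. Fesenko, \emph{Sequential topologies and quotients of Milnor $K$-groups of
higher local fields}, Algebra i Analiz \textbf{13} (2001), no.~3, 198--221.

\bibitem[GO16]{GO}
S.~Gorchinskiy and D.~Osipov, \emph{Continuous homomorphisms between algebras of
iterated Laurent series over a ring}, arXiv:1604.07005.

\bibitem[HS06]{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules},
London Math. Soc. Lecture Note Ser., vol. 336, Cambridge University Press, 2006.

\bibitem[Kat00]{Kat}
K.~Kato, \emph{Existence theorem for higher local fields}, Invitation to higher
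local fields, Geom. Topol. Monogr., vol.~3, 2000, pp.~165--195.

\bibitem[Mat89]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, second ed., Cambridge Stud. Adv.
Math., vol.~8, Cambridge University Press, 1989.

\bibitem[MZ95]{MZ}
A.~I. Madunts and I.~B. Zhukov, \emph{Multidimensional complete fields: topology
and other basic constructions}, Amer. Math. Soc. Transl. Ser. 2, vol. 166, 1995,
pp.~1--34.

\bibitem[Osi07]{Osi}
D.~V. Osipov, \emph{Adeles on $n$-dimensional schemes and categories $C_n$},
Internat. J. Math. \textbf{18} (2007), no.~3, 269--279.

\bibitem[Yek92]{Yek92}
A.~Yekutieli, \emph{An explicit construction of the Grothendieck residue
complex}, Ast\'erisque \textbf{208} (1992).

\bibitem[Yek15]{Yek15}
A.~Yekutieli, \emph{Local Beilinson--Tate operators}, Algebra Number Theory
\textbf{9} (2015), no.~1, 173--224.

\end{thebibliography}
\end{document}
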